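# A short proof of the Regts–Schrijver compactness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regts and Schrijver proved a compactness theorem for orbit spaces in Hilbert space. It implies the compactness of the graphon space and the existence of limits of edge-colouring models. We prove it directly from the finite intersection property. Baire's category theorem selects a point, and one finite-subcover argument shows that this point works. The proof needs no regularity lemma, no metric on the orbit space and no Cauchy sequences. It also extends to arbitrary Banach spaces.

## 1. Introduction

Let $H$ be a real Hilbert space. For a bounded set or a finite tuple $T$ of vectors, put
$$\|x\|_T=\sup_{r\in T}|\langle r,x\rangle|,\qquad d_T(x,y)=\|x-y\|_T,$$
with $\sup\emptyset=0$. Groups act diagonally on products, and orbit spaces carry the quotient topology. Subsets of $H$ carry the norm topology unless another one is named.

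**Theorem 1** (Regts and Schrijver [11, Theorem 1 in the arXiv version]). *Let $G$ be a group of orthogonal transformations of $H$. Let $W$ and $R$ be $G$-stable subsets of $H$, with $W$ weakly compact and $R^k/G$ compact for each $k$. Then $(W,d_R)/G$ is compact.*

Neither separability of $H$ nor convexity of $W$ is assumed. The compactness theorem of Lovász and Szegedy [8] is the case where $W$ is the set of graphons, $R$ is the set of indicators of measurable rectangles in $[0,1]^2$, and $G$ is the group of measure-preserving bijections of $[0,1]$.

### Previous proofs

The simplest earlier proof of Theorem 1 that I know is the original one. It has four parts.

1. The space $(W,d_R)$ is complete.
2. The orbit space is described by a quotient pseudometric. This is shown to be complete by successively relabelling the terms of a fast Cauchy sequence.
3. An energy-decrement iteration, following Frieze and Kannan [6] and Lovász and Szegedy [8], gives a weak regularity lemma: each vector in the unit ball is $d_R$-close to a bounded combination of boundedly many elements of $R$.
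4. These combinations form a compact set modulo $G$, so the orbit space is totally bounded.

The same scheme underlies Schrijver's characterization of compactness when $W$ is the unit ball [12]. It also underlies Regts's extension to subsets of Banach spaces that are approximable by images of Hilbert balls [10].

For graphons there are other proofs, by ultraproducts [5], by exchangeability [1, 2], and by weak limits [3, 4]. I borrow from Doležal and Hladký [3] the idea of looking for the limit among the weak cluster points of all relabellings. They select it by minimizing an entropy. The minimum need not be attained, so they must first construct a suitable subsequence. In [4] such a subsequence is constructed by transfinite induction.

### What is new

Section 2 proves Theorem 1 in full without any of parts 1–4 and without optimizing anything. The new observation is that *every point of weak-to-$d_R$ continuity of the set of weak cluster points is a cluster point in the orbit space*.

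The existence of points of continuity is classical, going back to Baire (see Namioka [9]), and has nothing to do with the group. Its short proof is included. Beyond elementary properties of the weak topology, the only result used is the Baire category theorem: a nonempty compact Hausdorff space is not a countable union of nowhere dense sets.

Section 3 is not needed for Theorem 1. It shortens the passage to edge-colouring models, and it shows that the same proof applies to weakly compact subsets of any Banach space.

## 2. The proof

**Lemma 2.** *Let $R\subseteq H$ be bounded, and let $K\subseteq H$ be nonempty and weakly compact. Then some $a\in K$ has the following property. For each $\varepsilon>0$ there are a finite $F\subseteq R$ and a $\delta>0$ such that*
$$z\in K,\quad \|z-a\|_F<2\delta\quad\Longrightarrow\quad \|z-a\|_R<\varepsilon. \tag{1}$$

*Proof.* Orthogonal projection onto the closed span of $R$ is weakly continuous and changes no inner product with an element of $R$. So we may assume that $R$ spans a dense subspace of $H$. Give $K$ the weak topology. As $K$ is bounded, the sets $\{z\in K:\|z-a\|_F<2\delta\}$ then form a neighbourhood base at any $a\in K$.

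For rational $q$, the set $K_q=\{z\in K:\|z\|\le q\}$ is closed, so its boundary in $K$ is nowhere dense. By Baire's theorem, some $a\in K$ lies on none of these boundaries. Then $K_q$ is a neighbourhood of $a$ whenever $q>\|a\|$. Hence, as $z\to a$ in $K$, we have $\limsup\|z\|\le\|a\|$, and so
$$\|z-a\|^2=\|z\|^2-2\langle z,a\rangle+\|a\|^2\longrightarrow0 .$$
Since $R$ is bounded, also $\|z-a\|_R\to0$. ∎

**Proof of Theorem 1.** The set $W$ is bounded because it is weakly compact. The set $R$ is bounded because the norm is a continuous function on the compact space $R/G$.

Closed subsets of $(W,d_R)/G$ correspond to $G$-stable $d_R$-closed subsets of $W$. Let $\mathcal A$ be a nonempty family of nonempty sets of this kind, closed under finite intersections. We must find a point common to all its members.

*Step 1: the point.* Write $\overline A$ for the weak closure of $A$, and put
$$K=\bigcap_{A\in\mathcal A}\overline A\subseteq W .$$
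This set is $G$-stable. Since $W$ is weakly compact, $K$ is weakly compact and nonempty. Moreover, every weakly open set $U\supseteq K$ contains a member of $\mathcal A$, for otherwise the compact sets $\overline A\setminus U$ would have a common point. Choose $a\in K$ by Lemma 2.

*Step 2: for every $k$ and $\delta>0$ there is an $A\in\mathcal A$ such that*
$$\text{for all }x\in A\text{ and }t\in R^k\text{ there is a }z\in K\text{ with }\|x-z\|_t<\delta. \tag{2}$$

We use the covering argument from Dini's theorem. For $A\in\mathcal A$ and $t\in R^k$, let
$$\varphi_A(t)=\sup_{x\in A}\ \inf_{z\in K}\|x-z\|_t .$$
The function $\varphi_A$ is Lipschitz because $W$ is bounded. It is $G$-invariant because $A$ and $K$ are $G$-stable.

For fixed $t$, the set $\bigcup_{z\in K}\{x:\|x-z\|_t<\delta/2\}$ is weakly open and contains $K$. By Step 1 it contains some $A\in\mathcal A$, and then $\varphi_A(t)<\delta$. Thus the $G$-stable open sets $\{\varphi_A<\delta\}$ cover $R^k$. As $R^k/G$ is compact, finitely many of them cover $R^k$. The intersection of the corresponding sets $A$ satisfies (2).

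*Step 3: $a$ lies in every $B\in\mathcal A$.* Let $\varepsilon>0$. Take $F$ and $\delta\le\varepsilon$ as in (1), and then $A$ as in (2) with $k=|F|+1$. Since $a\in\overline{A\cap B}$, there is an $x\in A\cap B$ with $\|x-a\|_F<\delta$.

Let $r\in R$. By (2), some $z\in K$ satisfies $\|x-z\|_{F\cup\{r\}}<\delta$. Then $\|z-a\|_F<2\delta$, so (1) gives
$$|\langle r,x-a\rangle|\le|\langle r,x-z\rangle|+|\langle r,z-a\rangle|<\delta+\varepsilon\le2\varepsilon .$$
The point $x\in B$ does not depend on $r$, so $d_R(x,a)\le2\varepsilon$. Since $\varepsilon$ is arbitrary and $B$ is $d_R$-closed, $a\in B$. ∎

Like the theorem itself, this proof is qualitative. For explicit bounds on covering numbers one should still use the regularity lemma.

## 3. Two supplements

### 3.1. Edge-colouring models

Let $C$ be a nonempty set and $E=\ell^2(C)$. The orthogonal group $O(E)$ acts on each Hilbert tensor power $H_j=\ell^2(C^j)$. Let $B_j$ be the closed unit ball of the space of symmetric tensors in $H_j$, and let
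$$R_j=\{v_1\otimes\cdots\otimes v_j: v_i\in E,\ \|v_i\|\le1\},\qquad R_0=\{1\}.$$

Regts and Schrijver obtain limits of edge-colouring models from the following result, together with the continuity and invariance of partition functions. They deduce it from Theorem 1 through a further completeness and total boundedness argument for infinite products. Weighting the factors makes that argument unnecessary.

**Corollary 3** ([11]). *The space $\big(\prod_{j\ge0}(B_j,d_{R_j})\big)/O(E)$ is compact.*

*Proof.* In $H=\bigoplus_{j\ge0}H_j$, let
$$W=\{(2^{-j}h_j)_{j\ge0}:h_j\in B_j\},\qquad R=\bigcup_{j\ge0}2^{-j}R_j .$$
Both sets are $O(E)$-stable. The set $W$ is closed, bounded and convex, hence weakly compact. On $W$, the pseudometric $d_R$ equals $\sup_j4^{-j}d_{R_j}(h_j,h'_j)$. This induces the product topology, since $d_{R_j}\le2$ on $B_j$. By Theorem 1, it remains to show that $R^k/O(E)$ is compact.

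Fix subspaces $E_0\subseteq E_1\subseteq\cdots$ of $E$ with $\dim E_n=\min(n,\dim E)$. Let
$$D=\bigcup_{j\ge0}2^{-j}\{v_1\otimes\cdots\otimes v_j:v_i\in E_{kj},\ \|v_i\|\le1\}\subseteq R .$$
This is a union of compact sets shrinking to $0\in D$, so it is compact.

Take $k$ elements of $R$ and list them by degree, $j_1\le\dots\le j_k$. The first $i$ of them have at most $kj_i$ tensor factors altogether. By Gram–Schmidt, a single $g\in O(E)$ maps these factors into $E_{kj_i}$ for every $i$. So every orbit in $R^k$ meets $D^k$, and $R^k/O(E)$ is a continuous image of $D^k$. ∎

### 3.2. Banach spaces

Hilbert space geometry was used only in Lemma 2. In general that lemma follows from this case of Namioka's theorem [9]:

> If $L$ and $Y$ are compact Hausdorff spaces and $f:L\times Y\to\mathbb R$ is separately continuous, then there is a dense $G_\delta$ set $L_0\subseteq L$ such that $f$ is jointly continuous at each point of $L_0\times Y$.

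Let $X$ be a real Banach space, and write $\langle r,x\rangle=r(x)$ for $r\in X^*$ and $x\in X$. Let $G$ be a group of linear isometries of $X$, acting on $X^*$ so that $\langle gr,gx\rangle=\langle r,x\rangle$. For bounded $W\subseteq X$ and $r,s\in X^*$, put
$$d_W(r,s)=\sup_{w\in W}|\langle r-s,w\rangle| .$$

**Theorem 4.** *Let $W\subseteq X$ be weakly compact and let $R\subseteq X^*$ be bounded, both $G$-stable. If $(R,d_W)^k/G$ is compact for every $k$, then $(W,d_R)^m/G$ is compact for every $m$.*

The hypothesis holds in particular when each $R^k/G$ is compact for the norm topology. Unlike in [10], no auxiliary Hilbert space is required. The hypotheses in [10, 12] concern sums rather than tuples, and I do not claim that Theorem 4 contains those results.

*Proof.* We may assume that $W$ and $R$ are nonempty. We first prove Lemma 2 for a nonempty weakly compact $K\subseteq X$.

Let $Y$ be the weak\* closure of $R$, which is weak\* compact. Each $z\in K$ defines a continuous function $\hat z$ on $Y$. The set $L=\{\hat z:z\in K\}$ is compact for pointwise convergence on $Y$. Since $R$ is dense in $Y$, pointwise convergence on $R$ gives a coarser Hausdorff topology on $L$, hence the same topology.

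By Namioka's theorem, there is an $a\in K$ such that the evaluation map $L\times Y\to\mathbb R$ is jointly continuous at each point of $\{\hat a\}\times Y$. As $Y$ is compact, convergence to $\hat a$ in $L$ is uniform on $Y$. This gives (1).

Steps 1–3 now prove the case $m=1$ without change. The functions $\varphi_A$ are continuous for $d_W$, because $A,K\subseteq W$ implies
$$|\varphi_A(t)-\varphi_A(t')|\le2\max_i d_W(t_i,t'_i).$$

For general $m$, apply this case to $W^m\subseteq X^m$ and $R'=\{r\circ p_i:r\in R,\ 1\le i\le m\}$, where $X^m$ has the maximum norm and the $p_i$ are the coordinate projections. The pseudometric $d_{R'}$ induces the product topology of $(W,d_R)^m$. The space $(R',d_{W^m})^k$ is a union of $m^k$ continuous equivariant images of $(R,d_W)^k$, so it is compact modulo $G$. ∎

In particular, if $W$ and $R$ are both weakly compact $G$-stable subsets of a Hilbert space, their roles can be exchanged. All the spaces $(W,d_R)^k/G$ are then compact if and only if all the spaces $(R,d_W)^k/G$ are.

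## References

1. T. Austin, On exchangeable random variables and the statistics of large graphs and hypergraphs, *Probab. Surv.* 5 (2008), 80–145.
2. P. Diaconis and S. Janson, Graph limits and exchangeable random graphs, *Rend. Mat. Appl.* 28 (2008), 33–61.
3. M. Doležal and J. Hladký, Cut-norm and entropy minimization over weak\* limits, arXiv:1705.09160.
4. M. Doležal, J. Grebík, J. Hladký, I. Rocha and V. Rozhoň, Relating the cut distance and the weak\* topology for graphons, arXiv:1806.07368.
5. G. Elek and B. Szegedy, A measure-theoretic approach to the theory of dense hypergraphs, *Adv. Math.* 231 (2012), 1731–1772.
6. A. Frieze and R. Kannan, Quick approximation to matrices and applications, *Combinatorica* 19 (1999), 175–220.
7. L. Lovász, *Large Networks and Graph Limits*, American Mathematical Society, 2012 (general background).
8. L. Lovász and B. Szegedy, Szemerédi's lemma for the analyst, *Geom. Funct. Anal.* 17 (2007), 252–270.
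9. I. Namioka, Separate continuity and joint continuity, *Pacific J. Math.* 51 (1974), 515–531.
10. G. Regts, Regularity lemmas in a Banach space setting, arXiv:1502.04849.
11. G. Regts and A. Schrijver, Compact orbit spaces in Hilbert spaces and limits of edge-colouring models, *European J. Combin.* 52 (2016), 389–395; arXiv:1210.2204.
12. A. Schrijver, Weak and strong regularity, compactness, and approximation of polynomials, arXiv:1211.3571.
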